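# Real modules in categorifications of affine cluster algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakamoto showed that, in certain categories of modules over quantum affine algebras, a simple module is real if and only if its denominator vector has a real cluster expansion, and if and only if its class is a cluster monomial. We give a short proof with no case distinctions. It applies to every monoidal categorification with a bipartite seed of affine type. We also recover Sakamoto's affine seeds and write his rules for denominator vectors as one closed formula.

## 1. Introduction

Modules are finite-dimensional type 1 modules over a quantum loop algebra $U_q(L\mathfrak g)$, with $q$ an indeterminate. A simple module $L$ is *real* if $L\otimes L$ is simple, and *imaginary* otherwise.

Let $\mathcal C$ be a full subcategory that contains the trivial module and is closed under tensor products, subquotients and extensions. We assume that $\mathcal C$ is a *monoidal categorification* of a skew-symmetric cluster algebra $\mathcal A$ of finite rank. By this we mean only that the Grothendieck ring of $\mathcal C$ is identified with $\mathcal A$, and that every cluster monomial is the class of a simple module. Frozen variables are not inverted, and they may occur in cluster monomials.

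Call a seed *bipartite* if the mutable part $\Gamma$ of its quiver is connected, has at least two vertices, and consists of sources and sinks. Fix such a seed, with mutable variables $x_i$ for $i\in\Gamma$. Put
$$Q=\bigoplus_{i\in\Gamma}\mathbb Z\alpha_i,\qquad Q_+=\bigoplus_{i\in\Gamma}\mathbb N\alpha_i,\qquad \mathbb N=\mathbb Z_{\ge0}.$$
The *denominator vector* of a nonzero Laurent polynomial $u$ is $\mathbf d(u)=\sum d_i\alpha_i$, where $-d_i$ is the least exponent of $x_i$ in $u$. Thus $\mathbf d(uv)=\mathbf d(u)+\mathbf d(v)$. We write $\mathbf d(L)=\mathbf d([L])$. Cluster expansions and the set $\Lambda_c$ are recalled in §2.

**Theorem 1.** *Suppose that $\Gamma$ is an orientation of an affine Dynkin diagram, with null root $\delta$. For a simple module $L$ in $\mathcal C$, the following are equivalent.*

1. *$L$ is real.*
2. *$[L]$ is a cluster monomial.*
3. *$\mathbf d(L)$ has a real $c$-cluster expansion.*
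4. *$\mathbf d(L)\notin\delta+\mathbb N\Lambda_c$.*

All orientations of a tree are related by mutations at sinks and sources. So every cluster algebra of type $D_n^{(1)}$ or $E_n^{(1)}$ has a seed as in Theorem 1.

### Previous results

Hernandez and Leclerc introduced monoidal categorification [HL] and conjectured (1)⇔(2) for their categories.

Sakamoto [S1, Theorem 1.3] found categories of affine type among those of Kashiwara–Kim–Oh–Park [KKOP2]. They form four families and three further examples. His main theorem is Theorem 1 for the four families [S1, Theorem 1.4, Corollary 1.5 and §5]. For each family, his proof first computes the denominator vectors of all simple modules. It then shows that the modules with denominator vector $l\delta$ are imaginary. Finally it uses explicit lists of the roots in $\Lambda_c$ to obtain a tensor factorization of every simple module.

More recently, Sakamoto [S2] proved (1)⇔(2) for all the categories of [KKOP2] of acyclic type, and for their quiver Hecke analogues. This includes wild types, which we do not treat. That paper develops a monoidal analogue of cluster-tilting theory. Its proof uses tropical $F$-invariants, a comparison of Newton polytopes, and Fei's theorem on generic $F$-polynomials.

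### What is new

The contribution is the proof, which occupies §§3–5 and has two steps.

* By positivity and a triangularity argument, simple modules are determined by their denominator vectors, up to frozen factors. This needs no computation with highest weights.
* The vectors without a real expansion lie in a hyperplane. If a real module $L$ had such a vector, some simple tensor product $L\otimes S$ would have its vector off the hyperplane. That product would be a cluster monomial, and so would its factor $L$.

The proof needs no lists of roots, no factorization of imaginary modules, no unique factorization in $\mathcal A$, and none of the tools of [S2] listed above. It also gives criteria (3) and (4) for the three examples not classified in [S1].

Section 6 is not used in the proof of Theorem 1. It checks the hypothesis for all the categories of [S1, Theorem 1.3], and it computes $\mathbf d(L)$ from the highest weight in the four families. No result of [S1] or [S2] is assumed.

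Several ideas are borrowed. The descent in §5 adapts the one used for $l\delta$ in [S1, Proposition 5.4]. Comparing a basis with standard monomials is in the spirit of [BZ], and using both extreme terms of a Laurent expansion is in the spirit of [Qin].

## 2. Quoted results

Let $\mathbb P$ be the group of Laurent monomials in the frozen variables. Let $A$ be $\mathcal A$ with the frozen variables inverted. Write $[t]_+=\max(t,0)$.

**The Laurent phenomenon** [FZ1, Theorem 3.1], [FZ2, Proposition 11.2]. In every cluster, each element of $\mathcal A$ is a Laurent polynomial in the mutable variables and a polynomial in the frozen ones.

**Standard monomials** [BFZ, Corollary 1.21]. Let $x_i'$ be obtained by mutating our seed at $i$. Since the seed is acyclic, the *standard monomials*
$$z=p\prod_{i\in\Gamma}x_i^{[-a_i]_+}(x_i')^{[a_i]_+},\qquad p\in\mathbb P,\quad a=\sum a_i\alpha_i\in Q,\tag{2.1}$$
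form a $\mathbb Z$-basis of $A$.

**The invariant $\mathfrak d$** [KKOP1, Corollary 3.17, Proposition 4.2, Theorem 4.11]. There is an $\mathbb N$-valued function $\mathfrak d$ on pairs of simple modules with the following properties.

* **(K1)** If $L$ is real, then $L\otimes M$ is simple if and only if $\mathfrak d(L,M)=0$.
* **(K2)** If $S$ is a composition factor of $M\otimes N$, then $\mathfrak d(L,S)\le\mathfrak d(L,M)+\mathfrak d(L,N)$.
* **(K3)** If $L$ is real, $\mathfrak d(L,M)>0$, and $S$ is a composition factor of $L\otimes M$, then $\mathfrak d(L,S)<\mathfrak d(L,M)$.

**Cluster expansions** [RS, Theorem 1.2 and §§3, 5, 6, especially Theorem 6.2 and Proposition 6.8]. Let $\Gamma$ be affine, and let $c$ be the Coxeter element given by its orientation. Reading and Stella define a set of roots $\Phi_c$, containing $\delta$, with a compatibility relation. Every $a\in Q$ is uniquely an $\mathbb N$-combination of pairwise compatible roots of $\Phi_c$. This is its *$c$-cluster expansion*, which is called *real* if $\delta$ does not occur. The set $\Lambda_c$ consists of $\delta$ and the roots compatible with $\delta$.

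* **(C1)** A vector in $Q$ has a real expansion if and only if it is the denominator vector of a cluster monomial.
* **(C2)** $\Lambda_c\subset Q_+\cap H$ for a linear hyperplane $H\subset Q\otimes\mathbb R$, denoted $U^c$ in [RS].
* **(C3)** The expansion of a vector in $\mathbb N\Lambda_c$ involves only roots in $\Lambda_c$.

Of these inputs, only the standard monomial basis is not also used in [S1].

## 3. Three elementary facts

**Lemma 2.** *Let $L$ be a simple module in $\mathcal C$.*

* *(a) In every cluster, the Laurent expansion of $[L]$ has nonnegative coefficients.*
* *(b) If $f$ is a frozen variable, then $f[L]$ is the class of a simple module.*
* *(c) If $[L]$ divides a cluster monomial in $A$, then $[L]$ is a cluster monomial.*

*Proof.* (a) We follow [HL, Proposition 2.2]. Clear the denominator of $[L]$ by a monomial in the given cluster. The result is the class of a module, and its monomials are classes of distinct simple modules. So the coefficients are composition multiplicities.

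(b) Write $f=[F]$. The module $F$ is real, since $f^2$ is a cluster monomial. By (K2), the classes of the simple modules $S$ with $\mathfrak d(F,S)=0$ span a subring. By (K1), this subring contains every mutable or frozen cluster variable $y$, because $fy$ is a cluster monomial. So it equals $\mathcal A$. Hence $\mathfrak d(F,L)=0$, and (K1) applies.

(c) Let $(y_k)$ be the mutable variables of a cluster containing the given cluster monomial. Then $[L]$ is a unit of $\mathbb Z\mathbb P[y_k^{\pm1}]$. By (a), $[L]=p\prod y_k^{e_k}$ with $p\in\mathbb P$. The exponents of $p$ are nonnegative by the Laurent phenomenon.

Suppose that $e_k<0$. Substituting the exchange relation $y_k=P_k/y_k'$ writes $[L]$, in the adjacent cluster, as a Laurent monomial divided by $P_k^{|e_k|}$. Since $P_k$ is a sum of two monomials, it is not a unit. This contradicts the Laurent phenomenon. ∎

Put
$$\mathbb B=\{p[L] : p\in\mathbb P,\ L\text{ simple in }\mathcal C\}.$$
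By (b), any finite subset of $\mathbb B$ becomes a set of classes of simple modules after multiplication by one frozen monomial. Therefore $\mathbb B$ is a $\mathbb Z$-basis of $A$ with nonnegative structure constants.

## 4. Denominator vectors determine simple modules

This section uses only that the seed is bipartite.

**Proposition 3.**

* *(a) The map $\mathbf d:\mathbb B\to Q$ is surjective, and its fibres are the $\mathbb P$-orbits.*
* *(b) If $L,M$ are simple and $\mathbf d(L),\mathbf d(M)\in Q_+$, then $L\otimes M$ has a composition factor with denominator vector $\mathbf d(L)+\mathbf d(M)$.*

*Proof.* Let $\Gamma_+$ be the set of sources and $\Gamma_-$ the set of sinks. Grade the Laurent monomials in the $x_i$ and the frozen variables by
$$\deg x_i=\pm1\ \text{ for } i\in\Gamma_\pm,\qquad \deg p=0\ \text{ for } p\in\mathbb P.$$
Let $R(u)$ be the smallest interval of integers containing the degrees of all monomials of $u$.

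*Step 1: extreme monomials.* The exchange relations read $x_ix_i'=p_i+p_i'X_i$, with $p_i,p_i'\in\mathbb P$. For $i\in\Gamma_\pm$, the factor $X_i$ is a nonempty product of variables $x_j$ with $j\in\Gamma_\mp$. So the standard monomial (2.1) is
$$z=p\,x^{-a}\prod_i(p_i+p_i'X_i)^{[a_i]_+}.$$
It has a unique monomial of highest degree, which has coefficient 1:
$$\operatorname{top}(z)=p\,x^{-a}\prod_{i\in\Gamma_+}p_i^{[a_i]_+}\prod_{i\in\Gamma_-}(p_i'X_i)^{[a_i]_+}.$$
Exchanging $\Gamma_+$ and $\Gamma_-$ gives its unique monomial $\operatorname{bot}(z)$ of lowest degree.

For $i\in\Gamma_-$, the exponent of $x_i$ in $\operatorname{top}(z)$ is $-a_i$. Once these $a_i$ are known, $\operatorname{top}(z)$ determines the $a_i$ for $i\in\Gamma_+$, and then $p$. So distinct standard monomials have distinct tops. By symmetry they have distinct bottoms.

It follows that
$$\text{if a standard monomial } w \text{ occurs in the expansion of } u\in A,\text{ then } R(w)\subseteq R(u).\tag{4.1}$$
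Indeed, among the standard monomials that occur, the tops of greatest degree cannot cancel, and neither can the bottoms of least degree.

*Step 2: triangularity.* A standard monomial $z$ is a product of elements of $\mathbb B$, hence a sum of elements of $\mathbb B$, possibly with repetitions. By Lemma 2(a), no Laurent monomials cancel in this sum. So exactly one summand contains $\operatorname{top}(z)$. Call it $b_z$. Clearly $b_{pz}=p\,b_z$ for $p\in\mathbb P$.

The monomials of $z-b_z$ are monomials of $z$ other than its top. By (4.1), its expansion in standard monomials gives
$$z=b_z+\sum_w c_w w,\qquad\text{where each } R(w)\subseteq R(z)\setminus\{\max R(z)\}.\tag{4.2}$$
By induction on $|R(z)|$, every standard monomial lies in the span of the elements $b_w$. These elements therefore span $A$. They belong to the basis $\mathbb B$, so they are all of $\mathbb B$.

*Step 3: the denominator vector of $b_z$.* No $w$ in (4.2) contains $\operatorname{bot}(z)$. For degree reasons it could contain it only as $\operatorname{bot}(w)$, and then $w=z$, which (4.2) excludes.

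Hence $b_z$ contains both $\operatorname{top}(z)$ and $\operatorname{bot}(z)$, and it contains only monomials of $z$. In every monomial of $z$ the exponent of $x_i$ is at least $-a_i$. Equality holds in the top if $i\in\Gamma_-$, and in the bottom if $i\in\Gamma_+$. So $\mathbf d(b_z)=a$. With Step 2, this proves (a).

For (b), write $[L]=b_z$ and $[M]=b_w$. Since both denominator vectors lie in $Q_+$, the product $zw$ is a standard monomial. Every element of $\mathbb B$ occurring in $b_zb_w$ also occurs in $zw$. One of them contains $\operatorname{top}(z)\operatorname{top}(w)=\operatorname{top}(zw)$, so it is $b_{zw}$. By Step 3, its denominator vector is $\mathbf d(L)+\mathbf d(M)$. ∎

## 5. Proof of Theorem 1

We start with an observation.

> (∗) If $L\otimes S$ is simple for some $S$ in $\mathcal C$, and $\mathbf d(L)+\mathbf d(S)$ has a real expansion, then $[L]$ is a cluster monomial.

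Indeed, by (C1) some cluster monomial has the same denominator vector as $L\otimes S$. By Proposition 3(a), that cluster monomial equals $p[L][S]$ for some $p\in\mathbb P$. Now apply Lemma 2(c).

**(2)⇔(3).** One direction is (C1). The other is (∗) with $S$ trivial.

**(2)⇒(1).** The square of a cluster monomial is a cluster monomial.

**(1)⇒(2).** Let $L$ be real and put $a=\mathbf d(L)$. We may assume that the expansion of $a$ is not real. It then involves only $\Lambda_c$, so $a\in Q_+\cap H$ by (C2).

Choose $i$ with $\alpha_i\notin H$. Let $S_0$ be the simple module with class $x_i'$, so that $\mathbf d(S_0)=\alpha_i$. By Proposition 3(b), we can choose successively a composition factor $S_{k+1}$ of $L\otimes S_k$ in such a way that
$$\mathbf d(S_k)=ka+\alpha_i\qquad\text{for all }k\ge0.$$
By (K3), the nonnegative integers $\mathfrak d(L,S_k)$ strictly decrease until one of them is zero. For that $k$, the module $L\otimes S_k$ is simple by (K1). Its denominator vector $(k+1)a+\alpha_i$ lies outside $H$, so it has a real expansion by (C2). By (∗), $[L]$ is a cluster monomial.

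**(3)⇔(4).** If $\delta$ occurs in the expansion of $a$, then $a\in\delta+\mathbb N\Lambda_c$ by the definition of $\Lambda_c$. Conversely, suppose that $a-\delta\in\mathbb N\Lambda_c$. By (C3), adding $\delta$ to the expansion of $a-\delta$ gives the expansion of $a$, which is therefore not real. ∎

## 6. Sakamoto's categories

Let $\mathfrak g$ be of type $ADE$, with Dynkin diagram $\Delta$. Write $i\sim j$ for adjacent nodes. Let $L(m)$ be the simple module whose highest weight is the monomial $m$ in the variables $Y_{i,r}=Y_{i,q^r}$, and put $[m]=[L(m)]$. Recall that $L(mm')$ is a composition factor of $L(m)\otimes L(m')$ [CP].

Each category $\mathscr C_{\mathfrak g}^{[1,b],\mathfrak s}$ of [S1, Theorem 1.3] is generated by the modules $L(Y_{i,r})$, where $(i,r)$ runs over the first $b$ terms of an admissible sequence $\mathfrak s$. These terms form a set
$$\Omega=\{(i,r): i\in\Delta,\ r=\xi_i,\xi_i+2,\dots,\eta_i\},$$
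which we specify below. The simple objects are the $L(m)$ with $m$ a monomial in the corresponding variables [KKOP3, §6.3].

By [KKOP2, Theorem 8.1], the category is a monoidal categorification with the following initial seed. The vertex $(i,r)\in\Omega$ carries $[Y_{i,r}Y_{i,r+2}\cdots Y_{i,\eta_i}]$, and it is frozen when $r=\xi_i$. The arrows are
$$(i,r)\to(i,r-2),\qquad (i,r)\to(j,r+1)\quad(j\sim i).$$

### 6.1. The four families

Colour $\Delta$ black and white, with adjacent nodes of different colours. Put
$$(U_i,V_i,W_i)=\begin{cases}(Y_{i,3},Y_{i,1},Y_{i,5})& i\text{ white},\\ (Y_{i,2},Y_{i,4},Y_{i,0})& i\text{ black}.\end{cases}$$
Up to a common shift of $r$, the variables for each family are $U_i,V_i$ for $i\in\Delta$, together with $W_k$ for $k$ in a set $J$ of pairwise non-adjacent nodes. Let $\widehat\Delta$ be $\Delta$ with a new leaf $\hat k$ attached to each $k\in J$.

| Category | $J$ | $\widehat\Delta$ |
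|---|---|---|
| $\mathscr C_{D_n}^{[1,2n+1],\mathfrak s^1}$, $n\ge4$ | the neighbour of the affine node, white | $D_n^{(1)}$ |
| $\mathscr C_{E_n}^{[1,2n+1],\mathfrak s^1}$, $n=6,7,8$ | the neighbour of the affine node, white | $E_n^{(1)}$ |
| $\mathscr C_{D_4}^{[1,11],\mathfrak s^2}$ | the three leaves, white | $E_6^{(1)}$ |
| $\mathscr C_{A_n}^{[1,2n+2],\mathfrak s^1}$, $n\ge5$ | $\{2,n-1\}$, with $n-1$ white | $D_{n+1}^{(1)}$ |

The frozen variables are the $[F_i]$, where $F_i=U_iV_i$ for $i\notin J$ and $F_k=U_kV_kW_k$ for $k\in J$. For $i\in\Delta$ and $k\in J$, the $T$-system [N] gives
$$[U_i][V_i]=[U_iV_i]+\prod_{j\sim i}[U_j],\tag{T1}$$
$$[U_k][W_k]=[U_kW_k]+\prod_{j\sim k}[V_j],\tag{T2}$$
$$[U_kV_k][U_kW_k]=[U_k][F_k]+\prod_{j\sim k}[F_j].\tag{T3}$$

**Proposition 4.** *The elements $x_i=[U_i]$ for $i\in\Delta$ and $x_{\hat k}=[U_kW_k]$ for $k\in J$ are the mutable variables of a bipartite seed with underlying graph $\widehat\Delta$.*

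*Proof.* Mutate the initial seed in three rounds. Within each round, the mutated vertices are pairwise non-adjacent.

1. Mutate at $(k,5)$ for each white $k\in J$. The arrows there are $(j,4)\to(k,5)\to(k,3)$ for $j\sim k$. By (T2), $[W_k]$ is replaced by $[U_k]$. The arrows $(k,3)\to(j,4)$ are cancelled.
2. Mutate at $(i,4)$ for each black $i$. This vertex now has one incoming arrow from the vertex carrying $[U_j]$ for each $j\sim i$, and one outgoing arrow, to $(i,2)$. By (T1), $[V_i]$ is replaced by $[U_i]$. If $i\in J$, the arrows $(i,2)\to(j,3)$ are cancelled. If $i\notin J$, the vertex $(i,2)$ is frozen.
3. Mutate at $(k,2)$ for each black $k\in J$. Its incoming arrows come from the frozen vertices $(j,1)$ with $j\sim k$. Its outgoing arrows go to $(k,0)$ and $(k,4)$. By (T3), $[U_kV_k]$ is replaced by $[U_kW_k]$.

The mutable quiver is now $\widehat\Delta$, oriented from black to white, where $\hat k$ has the colour opposite to $k$. ∎

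This is the seed used in [S1, §5]. So Theorem 1 gives [S1, Theorem 1.4 and Corollary 1.5]. The next formula makes the criterion explicit in terms of highest weights.

**Proposition 5.** *For $m=\prod_{i\in\Delta}U_i^{u_i}V_i^{v_i}\prod_{k\in J}W_k^{w_k}$, the coordinates of $\mathbf d(L(m))$ are*
$$\begin{aligned}
d_i&=v_i-u_i+\sum_{k\in J,\ k\sim i}[w_k-u_k]_+ &&(i\in\Delta\setminus J),\\
d_k&=v_k+w_k-u_k-\min(u_k,v_k,w_k)&&(k\in J),\\
d_{\hat k}&=v_k-\min(u_k,w_k)&&(k\in J).
\end{aligned}$$

*Proof.* We use the reduction from the proof of [S1, Theorem 5.3], for all the families at once. Write $\mathbf d(m)=\mathbf d(L(m))$, and let $G(m)$ be the claimed vector. Throughout, $i\in\Delta\setminus J$ and $k\in J$.

For Laurent polynomials with nonnegative coefficients, $\mathbf d$ of a sum is the coordinatewise maximum. This gives $\mathbf d(mm')\le\mathbf d(m)+\mathbf d(m')$. Applied to (T1)–(T3), it also gives
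$$\mathbf d(V_i)=\alpha_i,\quad \mathbf d(U_kV_k)=\alpha_{\hat k},\quad \mathbf d(V_k)=\alpha_k+\alpha_{\hat k},\quad \mathbf d(W_k)=\alpha_k+\sum_{j\sim k}\alpha_j.$$
By Lemma 2(b), frozen factors of $m$ do not change $\mathbf d(m)$. Hence
$$\mathbf d(m)=\mathbf d(mU_iV_i)\le\mathbf d(mU_i)+\alpha_i\le\mathbf d(m).$$
So $\mathbf d(mU_i)=\mathbf d(m)-\alpha_i$, and likewise $\mathbf d(mV_i)=\mathbf d(m)+\alpha_i$. Thus $\mathbf d(m)-G(m)$ depends only on the triples $(u_k,v_k,w_k)$ modulo $(1,1,1)$.

Mutations at $k$ and $\hat k$ produce a pentagon of type $A_2$. The first row below lists the denominator vectors of its five variables in cyclic order. The monomials in the second row have the same denominator vectors. By Proposition 3(a), their classes are these five variables, up to $\mathbb P$.

| $\mathbf d$ | $-\alpha_k$ | $-\alpha_{\hat k}$ | $\alpha_k$ | $\alpha_k+\alpha_{\hat k}$ | $\alpha_{\hat k}$ |
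|---|---|---|---|---|---|
| monomial | $U_k$ | $U_kW_k$ | $W_k\prod_{j\sim k}U_j$ | $V_k$ | $U_kV_k$ |
| $(u_k,v_k,w_k)$ | $(1,0,0)$ | $(1,0,1)$ | $(0,0,1)$ | $(0,1,0)$ | $(1,1,0)$ |

On these five monomials, $G=\mathbf d$.

For each $k$, choose two cyclically consecutive columns. The chosen variables lie in one cluster, since no arrows join different pairs $\{k,\hat k\}$. Tensor products of the corresponding modules are therefore simple, and $\mathbf d$ is additive on products of the chosen monomials. The function $G$ is also additive on them, since its formulas are linear on the cone spanned by two consecutive triples. So $G=\mathbf d$ on all these products.

Every triple in $\mathbb N^3$ with a zero entry is an $\mathbb N$-combination of two consecutive triples. Hence $G=\mathbf d$ everywhere. ∎

For example, take $\mathfrak g=D_4$ and $J=\{k\}$, with $k$ the central node. Then $m=(Y_{k,1}Y_{k,5})^l$ has denominator vector $l\delta$, so $L(m)$ is imaginary for every $l\ge1$.

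### 6.2. The three remaining categories

Write $i_r$ for the vertex $(i,r)$. In each case below, mutating the initial quiver at the listed vertices, from left to right, turns its mutable part into a tree with one branch point. The arms are listed from the branch point outwards.

* **$\mathscr C_{A_2}^{[1,11],\mathfrak s^1}$**, with $\xi=(1,0)$ and $\eta=(9,10)$. Mutate at $2_8,2_6,2_4,2_2,1_3,1_5,2_8,1_9$. The branch point is $1_9$, with arms $(2_6)$, $(1_5,1_7)$ and $(2_8,1_3,2_4,2_2,2_{10})$. The type is $E_8^{(1)}$.
* **$\mathscr C_{A_3}^{[1,10],\mathfrak s^1}$**, with $\xi=(1,0,1)$ and $\eta=(5,6,5)$. Mutate at $2_4,1_5,3_5,2_6$. The branch point is $2_4$, with arms $(1_5,3_3)$, $(3_5,1_3)$ and $(2_6,2_2)$. The type is $E_6^{(1)}$.
* **$\mathscr C_{A_4}^{[1,13],\mathfrak s^1}$**, with $\xi=(0,1,2,3)$ and $\eta=(6,7,6,5)$. Mutate at $2_5,2_3,1_2,1_4,3_6,4_5,3_4,1_6$. The branch point is $1_6$, with arms $(2_5)$, $(3_4,1_4)$ and $(4_5,3_6,1_2,2_3,2_7)$. The type is $E_8^{(1)}$.

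These mutation sequences, like the one in Proposition 4, are essentially those of [S1, §3.4]. Together with Proposition 4 they prove [S1, Theorem 1.3]. Theorem 1 therefore applies to every category listed there, with respect to any bipartite affine seed.
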